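\documentclass[10pt]{article}

\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\usepackage[colorlinks,citecolor=black,linkcolor=black,urlcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{fact}[theorem]{Known Result}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\def\Z{\mathbf{Z}}
\def\CC{\mathscr{C}}
\def\XX{\mathfrak{X}}
\def\RH{\widetilde{\mathrm{H}}}
\DeclareMathOperator{\link}{Lk}
\DeclareMathOperator{\MCG}{Mod}
\DeclareMathOperator{\St}{St}

\title{Homological rigidity of the curve complex\\ and its smallest essential spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
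Birman, Broaddus and Menasco found that the finite rigid set of Aramayona and Leininger generates the homology of the curve complex in genus $0$, while the analogous generating sphere in genus $g\geq 3$ is not rigid. We show that homology nevertheless forces rigidity. If a surface has complexity at least $2$ and does not have exactly one marked point, then every simplicial self-map of its curve complex which is injective on homology is an automorphism. The map is allowed to collapse simplices. For marked spheres and closed surfaces we also classify the homologically non-trivial simplicial maps of the generating sphere, and prove that no subcomplex with fewer vertices generates the homology. In genus $0$ the set of Aramayona and Leininger is, up to the mapping class group, the unique smallest homologically non-trivial subcomplex.
\end{abstract}

\section{Introduction and Statement of Results}
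\label{sec:intro}

Write $\Sigma=\Sigma_g^n$ for a closed oriented surface of genus $g$ carrying $n$ marked points, and $\MCG(\Sigma)$ for its mapping class group. We assume throughout that the {\em complexity} $\xi=3g-3+n$ is positive. By a {\em curve} we mean an isotopy class of essential simple closed curves. Two curves {\em cross} if their geometric intersection number is positive. Otherwise they {\em miss} each other, so that in particular a curve misses itself. The simplices of the {\em curve complex} $\CC=\CC(\Sigma)$ are the sets of curves which pairwise miss. A {\em simplicial map} is any map of vertices taking simplices to simplices, possibly of lower dimension. It {\em collapses} an edge if it identifies the two endpoints.

Harer \cite{Harer} proved that $\CC$ is homotopy equivalent to a wedge of spheres of dimension
\[
\tau=\tau(\Sigma)=\begin{cases} n-4, & g=0,\\ 2g-2, & g\geq 1,\ n=0,\\ 2g-3+n, & g\geq 1,\ n\geq 1,\end{cases}
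\]
and that the {\em Steinberg module} $\St(\Sigma)=\RH_\tau(\CC;\Z)$ is the virtual dualizing module of $\MCG(\Sigma)$. We call a subcomplex of $\CC$, or a map into $\CC$, {\em essential} if it induces a non-zero map on $\RH_\tau$.

A second line of work concerns rigidity. For $\xi\geq2$ and $\Sigma\neq\Sigma_1^2$, Ivanov \cite{Ivanov}, Korkmaz \cite{Korkmaz} and Luo \cite{Luo} showed that automorphisms of $\CC$ come from homeomorphisms. The conclusion has since been extended to superinjective maps \cite{IrmakSuper,BM}, to locally injective maps \cite{Shackleton}, and to maps which collapse no edge \cite{HH,IrmakNonsep,IrmakLow,HH2}. Aramayona and Leininger \cite{AL} found finite subcomplexes $\XX\subset\CC$ which are {\em rigid}, in the sense that their locally injective simplicial maps to $\CC$ all extend to automorphisms. Each of these theorems assumes some form of injectivity on vertices.

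Birman, Broaddus and Menasco \cite{BBM} brought the two lines together. Building on \cite{Broaddus}, they described a simplicial sphere $X\subset\CC$ whose class generates $\St(\Sigma)$ as a module, for $g=0$ and for $n\leq1$. For $\Sigma_0^n$ with $n\geq 5$ it is the rigid set $\XX$. This suggested that homological non-triviality might imply rigidity, but they showed that $X$ is not rigid when $g\geq3$. Our purpose is to show in what sense the implication does hold. Our main result makes no assumption of injectivity on vertices.

\begin{theorem}
\label{thm:main}
Assume that $\xi\geq2$ and $n\neq1$. If a simplicial map $f:\CC(\Sigma_g^n)\to\CC(\Sigma_g^n)$ induces an injection on $\St(\Sigma_g^n)$, then $f$ is an automorphism.
\end{theorem}

\begin{corollary}
If $\xi\geq2$, $n\neq1$ and $(g,n)\neq(1,2)$, then every simplicial homotopy equivalence from $\CC(\Sigma_g^n)$ to itself is induced by a homeomorphism of $\Sigma_g^n$.
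\end{corollary}
\begin{proof}
Combine Theorem~\ref{thm:main} with \cite{Ivanov,Korkmaz,Luo}.
\end{proof}

The case $n=1$ is a true exception, and we describe it completely in $\S$\ref{sec:exceptional}. We also show there that ``injective'' cannot in general be weakened to ``non-zero''.

Our second result is a finite version of the first. On a closed surface the sphere $X$ is built from a hyperelliptic involution $\iota$, and the failure of rigidity in \cite{BBM} comes from replacing a vertex $x$ by $\iota(x)$. Among essential maps nothing else can happen.

\begin{theorem}
\label{thm:sphere}
Let $f:X\to\CC(\Sigma)$ be any simplicial map.
\begin{enumerate}
\item[(i)] If $\Sigma=\Sigma_0^n$ with $n\geq5$, then $f$ is essential if and only if it is the restriction of a mapping class.
\item[(ii)] If $\Sigma=\Sigma_g^0$ with $g\geq2$, then $f$ is essential if and only if there is a mapping class $h$ such that $f(x)\in\{h(x),h\iota(x)\}$ for every vertex $x$ of $X$.
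\end{enumerate}
\end{theorem}

Our third result says that the spheres of \cite{BBM} cannot be simplified further. Put
\[
\nu(\tau)=\tfrac12(\tau+1)(\tau+4).
\]
This is the number of vertices of $X$, namely $n(n-3)/2$ for $\Sigma_0^n$ and $2g^2+g-1$ for $\Sigma_g^0$ and $\Sigma_g^1$.

\begin{theorem}
\label{thm:count}
Let $K$ be a subcomplex of $\CC(\Sigma_g^n)$.
\begin{enumerate}
\item[(i)] If the image of $\RH_\tau(K)$ generates $\St(\Sigma_g^n)$ as a $\MCG(\Sigma_g^n)$-module, then $K$ has at least $\nu(\tau)$ vertices.
\item[(ii)] If $g\leq2$, the same bound holds for every essential $K$.
\item[(iii)] If $g=0$ and $n\geq5$, the essential subcomplexes with exactly $\nu(\tau)$ vertices are the $\MCG(\Sigma_0^n)$-translates of $\XX$.
\end{enumerate}
\end{theorem}

Part (iii) gives a purely homological characterization of the rigid set of \cite{AL}. We have not been able to remove the genus restriction from part (ii). The next question, whose local classes are defined in $\S$\ref{sec:local}, isolates what is missing: an affirmative answer would extend (ii) to all $g$ with the same proof.

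\begin{question}
Let $g\geq3$. Does every non-zero element of $\St(\Sigma_g^0)$ have a non-zero local class at some nonseparating curve?
\end{question}

The paper is organized as follows. The results that we quote are collected in $\S$\ref{sec:background}. Our main tool, introduced in $\S$\ref{sec:frames}, is the observation that an essential cycle cannot be covered by fewer than $\tau+2$ vertex stars, and that a cover by exactly $\tau+2$ stars comes from a minimal filling set of curves. Covers by stars can be pushed forward by arbitrary simplicial maps, and this is how homology controls intersections. Theorems~\ref{thm:count}, \ref{thm:sphere} and \ref{thm:main} are then proved in $\S$\ref{sec:count}, $\S$\ref{sec:sphere} and $\S$\ref{sec:main} respectively.

\section{Review of the Background}
\label{sec:background}

\subsection{Forgetting a marked point, and links}

A {\em $k$-curve} is a curve bounding a disk with exactly $k$ marked points.

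\begin{fact}[{\cite[Lemma 3.6]{Harer}, \cite[Corollary 1.1]{KLS}}]
\label{fact:forget}
Let $\xi\geq 2$ and let $p$ be a marked point of $\Sigma_g^n$. Let $N\subset\CC(\Sigma_g^n)$ be the full subcomplex obtained by deleting the $2$-curves whose disks contain $p$. Forgetting $p$ defines a simplicial homotopy equivalence $\Psi:N\to\CC(\Sigma_g^{n-1})$.
\end{fact}

When $n=1$ the subcomplex $N$ is the whole curve complex.

We will use some standard facts about links; see \cite{Luo}. The graphs $\CC(\Sigma_0^5)$ and $\CC(\Sigma_1^2)$ are isomorphic, and they contain no cycle of length less than $5$. Any cyclic ordering of the holes of a five-holed sphere is realized by a {\em pentagon} in its curve complex, whose vertices enclose the five consecutive pairs of holes. Here and below a marked point may count as a hole. If $P$ is a pants decomposition of $\Sigma$ and $a,b\in P$ are distinct, then $\link(P-\{a,b\})$ is isomorphic to $\CC(\Sigma_0^5)$ when $a$ and $b$ lie on a common pair of pants, and is a complete bipartite graph otherwise.

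\subsection{The generating spheres}
\label{sec:X}

Place the marked points $1,\dots,n$ of $\Sigma_0^n$ in cyclic order on a circle. Let $x[i,j]$ be the boundary of a thin neighborhood of the arc of this circle running from $i$ to $j$. The complex $\XX=X(\Sigma_0^n)$ is the full subcomplex spanned by those $x[i,j]$ which are essential. It is the $(n-4)$-sphere dual to the boundary of an associahedron.

For $g\geq2$ let $q:\Sigma_g^0\to\Sigma_0^{2g+2}$ be the double cover branched over the marked points, with deck transformation $\iota$. The sphere $X(\Sigma_g^0)$ of \cite{BBM} is obtained by making a particular choice of one component of $q^{-1}(x)$ for each vertex $x$ of $X(\Sigma_0^{2g+2})$, and it is isomorphic to $X(\Sigma_0^{2g+2})$. We write $z_i$ for the vertex lying over $x[i,i+1]$, with indices modulo $2g+2$. Then $z_1,\dots,z_{2g}$ is a {\em chain}: consecutive curves intersect once and the other pairs miss.

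\begin{fact}[\cite{BBM}]
\label{fact:bbm}
For $\Sigma=\Sigma_0^n$ and $\Sigma=\Sigma_g^0$, the class $[X]$ is non-zero and generates $\St(\Sigma)$ as a $\MCG(\Sigma)$-module.
\end{fact}

\subsection{Rigidity theorems}

\begin{fact}[{\cite[$\S$3]{AL}}]
\label{fact:al}
For $n\geq5$, every injective simplicial map $\XX\to\CC(\Sigma_0^n)$ is the restriction of a mapping class.
\end{fact}

\begin{fact}[Irmak]
\label{fact:irmak}
\begin{enumerate}
\item[(i)] {\rm\cite{IrmakLow}} If $g=0$ and $n\geq5$, or $g=1$ and $n\geq3$, then a simplicial self-map of $\CC(\Sigma_g^n)$ which collapses no edge is induced by a homeomorphism.
\item[(ii)] {\rm\cite{IrmakNonsep}} If $g\geq2$, the same holds for self-maps of the full subcomplex spanned by the nonseparating curves.
\end{enumerate}
\end{fact}

\section{Covering cycles by stars}
\label{sec:frames}

\subsection{Frames}

For a finite non-empty set $A$ of curves, let $A^\perp$ be the full subcomplex of $\CC$ spanned by the curves which miss every member of $A$. Thus $a^\perp$ is the closed star of the vertex $a$, and $A$ {\em fills} when $A^\perp$ is empty. Put
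\[
U_A=\bigcup_{a\in A}a^\perp .
\]

\begin{lemma}
\label{lem:cone}
Put the curves of $A$ in minimal position, and let $N$ be a regular neighborhood of a component of their union. If $N$ has an essential boundary curve $e$, then $A^\perp$ is a cone with apex $e$. Otherwise $A$ fills and its union is connected.
\end{lemma}
\begin{proof}
The curve $e$ misses every member of $A$. Any curve which misses the members of $A$ lying in $N$ can be isotoped off $N$, and so misses $e$. If there is no such $e$, then the components of $\Sigma-N$ are disks with at most one marked point, and they contain no curves.
\end{proof}

\begin{lemma}
\label{lem:nerve}
If $U_A$ is essential then $|A|\geq\tau+2$. If moreover $|A|=\tau+2$, then $A$ fills, no proper subset of $A$ fills, and $U_A\simeq S^\tau$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:cone} and the nerve theorem \cite{Bjorner}, $U_A$ is homotopy equivalent to the simplicial complex of non-filling subsets of $A$. A complex with $\RH_\tau\neq0$ has at least $\tau+2$ vertices, with equality only for the boundary of a simplex.
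\end{proof}

\begin{definition}
A {\em frame} is a set $A$ of $\tau+2$ curves for which $U_A$ is essential. Its class $\theta_A\in\St(\Sigma)$, defined up to sign, is the image of a generator of $\RH_\tau(U_A)$.
\end{definition}

Frames are the analog for curves of the minimal filling arc systems used in \cite{Broaddus,BBM}. The relation between a filling chain and the generating sphere has also been studied by Irmer \cite{Irmer}, using length functions on Teichm\"uller space. For us the point of frames is the following.

\begin{lemma}
\label{lem:push}
Let $f:\CC\to\CC$ be simplicial and let $A$ be a frame with $f_*\theta_A\neq0$. Then $f$ is injective on $A$, and $f(A)$ is a frame. In particular $f(A)$ fills.
\end{lemma}
\begin{proof}
We have $f(U_A)\subset U_{f(A)}$, so $U_{f(A)}$ is essential. Apply Lemma~\ref{lem:nerve}.
\end{proof}

\subsection{Local classes}
\label{sec:local}

Let $\tau\geq1$ and let $c$ be a curve. A simplicial $\tau$-cycle can be written uniquely as $\zeta=c*w+\zeta'$, where $w$ is a cycle in $\link(c)$ and $\zeta'$ does not involve $c$. The assignment $[\zeta]\mapsto[w]$ is a Mayer--Vietoris boundary map
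\[
\partial_c:\St(\Sigma)\to\RH_{\tau-1}(\link(c)),
\]
and we call $\partial_c[\zeta]$ the {\em local class} of $[\zeta]$ at $c$.

Call $c$ {\em reducing} if either $n=0$ and $c$ is nonseparating, or $n\geq2$ and $c$ is a $2$-curve. In this case $\link(c)=\CC(\Sigma_c)$, where $\Sigma_c$ is $\Sigma_{g-1}^2$ or $\Sigma_g^{n-1}$ respectively. Since $\tau(\Sigma_c)=\tau-1$, the map $\partial_c$ takes values in $\St(\Sigma_c)$.

\begin{definition}
\label{def:I}
Define a submodule $I(\Sigma)\subset\St(\Sigma)$ by induction on $\xi$. If $\xi=1$, put $I(\Sigma)=0$. If $n=1$ and $g\geq2$, put $I(\Sigma)=\Psi_*^{-1}(I(\Sigma_g^0))$. Otherwise let $I(\Sigma)$ consist of the classes $x$ with $\partial_cx\in I(\Sigma_c)$ for every reducing curve $c$.
\end{definition}

\begin{lemma}
\label{lem:lowgenus}
If $g\leq2$ then $I(\Sigma_g^n)=0$.
\end{lemma}
\begin{proof}
By induction and Known Result~\ref{fact:forget}, it is enough to show, for $\xi\geq2$ and $n\neq1$, that a class $[\zeta]$ whose local classes at reducing curves all vanish is zero.

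Suppose that $n\geq2$. The $2$-curves around a given marked point pairwise cross. Since the local classes at these curves vanish, we can remove them from $\zeta$ one at a time by adding boundaries. Thus $[\zeta]$ comes from the subcomplex $N$ of Known Result~\ref{fact:forget}, whose reduced homology is concentrated in degree $\tau-1$.

If $\Sigma=\Sigma_2^0$, then $\dim\CC=\tau=2$ and the links of vertices are graphs. Hence $\partial_c[\zeta]=0$ only if $c$ does not occur in $\zeta$. Every $2$-simplex contains a nonseparating curve, so $\zeta=0$.
\end{proof}

\subsection{A frame on each surface of positive genus}

\begin{lemma}
\label{lem:extend}
Let $c$ be a reducing curve, let $A'$ be a frame of $\Sigma_c$, and let $y$ be a curve crossing $c$. If no proper subset of $A=A'\cup\{y\}$ fills $\Sigma$, then $A$ is a frame and $\partial_c\theta_A=\pm\theta_{A'}$.
\end{lemma}
\begin{proof}
The link of $c$ in $U_A$ is the subcomplex $U_{A'}$ of $\CC(\Sigma_c)$. It therefore suffices to show that the complex $U_A-c$, obtained by deleting the vertex $c$, is contractible. Cover it by the complexes $a^\perp-c$ with $a\in A$. The intersection indexed by $B\subset A$ is $B^\perp-c$.

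This intersection is empty for $B=A'$ and for $B=A$, because $c$ is the only curve missing $A'$. If $y\in B\neq A$, it is the cone $B^\perp$. If $B\subsetneq A'$, then $B$ does not fill $\Sigma_c$, so Lemma~\ref{lem:cone} gives an apex for $B^\perp$ which is different from $c$, and $B^\perp-c$ is again a cone. The nerve is thus the boundary of a simplex with one facet removed, which is contractible.
\end{proof}

For $g\geq1$ we define a set of curves $A_g^n$. Begin with a chain $z_1,\dots,z_{2g}$. If $n\leq1$, then $A_g^n$ is this chain and we put $y_1=z_1$. If $n\geq2$, replace $z_1$ by parallel copies $y_1,\dots,y_n$, in this order, and put one marked point in each of the $n$ complementary disks of
\[
A_g^n=\{y_1,\dots,y_n,z_2,\dots,z_{2g}\}.
\]
No proper subset of $A_g^n$ fills. Indeed, deleting one of several $y_i$ leaves a complementary disk with two marked points, and after any other deletion the union of the curves no longer carries the homology of the closed surface.

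\begin{proposition}
\label{prop:frame}
The set $A_g^n$ is a frame, and its class does not lie in $I(\Sigma_g^n)$.
\end{proposition}
\begin{proof}
We use induction on $\xi$. The case of $\Sigma_1^1$ is immediate.

If $n\geq2$, apply Lemma~\ref{lem:extend} with $y=y_n$, taking for $c$ the $2$-curve which misses all the other members of $A_g^n$. Here $A'=A_g^{n-1}$.

If $n=1$ and $g\geq 2$, then $\Psi$ maps $U_{A_g^1}$ to $U_{A_g^0}$ compatibly with the covers by stars. The two covers have the same nerve, so this map is a homotopy equivalence, and the claim follows from the closed case.

If $n=0$, let $c=z_{2g+1}$, which is the core of the annulus complementary to $z_1,\dots,z_{2g-1}$. In $\Sigma_c$ the boundary of a neighborhood of $z_1\cup\dots\cup z_{2g-2}$ is a $2$-curve $c'$ crossing $z_{2g-1}$. No proper subset of $\{z_1,\dots,z_{2g-1}\}$ fills $\Sigma_c$: deleting an end of the chain leaves a complementary disk with two marked points, and deleting any other curve disconnects the union. Now apply Lemma~\ref{lem:extend} twice, starting from $A_{g-1}^1$, first at $c'$ with $y=z_{2g-1}$ and then at $c$ with $y=z_{2g}$.
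\end{proof}

\section{The smallest essential subcomplexes}
\label{sec:count}

\subsection{Counting vertices}

\begin{lemma}
\label{lem:crossers}
Let $\tau\geq 1$, and let $\zeta$ be a $\tau$-cycle in a subcomplex $K$ with $\partial_c[\zeta]\neq0$. Then $c$ is a vertex of $K$, the local class is carried by $K\cap\link(c)$, and at least $\tau+1$ vertices of $K$ cross $c$.
\end{lemma}
\begin{proof}
The first two statements are clear. Let $B$ be the set of vertices of $\zeta$ which cross $c$. Write $\zeta=c*w+u+u'$, where $u$ lies in $\link(c)$ and every simplex of $u'$ has a vertex in $B$. Then $w+\partial u=-\partial u'$. The left side lies in $\link(c)$ and represents $\partial_c[\zeta]$, while the right side lies in $U_B$. Hence
\[
\link(c)\cap U_B=\bigcup_{b\in B}\{b,c\}^\perp
\]
has non-zero reduced homology in degree $\tau-1$. By Lemma~\ref{lem:cone} it is homotopy equivalent to a nerve with at most $|B|$ vertices. Therefore $|B|\geq\tau+1$.
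\end{proof}

\begin{proposition}
\label{prop:count}
A subcomplex $K$ which carries a class outside $I(\Sigma)$ has at least $\nu(\tau)$ vertices.
\end{proposition}
\begin{proof}
We follow the induction in Definition~\ref{def:I}. If $\xi=1$, then $\tau=0$ and $\nu(0)=2$. If $n=1$, apply the inductive hypothesis to $\Psi(K)$. Otherwise there is a reducing curve $c$ at which the local class lies outside $I(\Sigma_c)$. By Lemma~\ref{lem:crossers} and induction, $K$ has at least
\begin{equation}
\label{eq:count}
1+\nu(\tau-1)+(\tau+1)=\nu(\tau)
\end{equation}
vertices.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:count}}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
By Lemma~\ref{lem:lowgenus} and Proposition~\ref{prop:frame}, the submodule $I(\Sigma)$ is always proper, and it is zero for $g\leq2$. Parts (i) and (ii) thus follow from Proposition~\ref{prop:count}.

For (iii), let $K\subset\CC(\Sigma_0^n)$ have $\nu(\tau)$ vertices and contain a non-zero $\tau$-cycle $\zeta$. Note that $\tau=\dim\CC$. We use induction on $n$. If $n=5$, then $K$ is a pentagon and Known Result~\ref{fact:al} applies.

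Let $n\geq6$, and choose a $2$-curve $c$ occurring in $\zeta$. Each term of (\ref{eq:count}) must be exact. So $n-3$ vertices of $K$ cross $c$, and by induction $K\cap\link(c)$ is a translate of $X(\Sigma_0^{n-1})$. After applying a mapping class we may assume that
\[
c=x[1,2],\qquad K\cap\link(c)=\XX\cap\link(c).
\]
The link of $c$ in $\zeta$ is a non-zero multiple of the fundamental cycle of this sphere.

For $3\leq j\leq n-1$, let $Q_j$ be the four-holed sphere with holes $1$, $2$, $x[3,j]$ and $x[j+1,n]$, where $x[i,i]$ stands for the marked point $i$. There is a facet $\sigma$ of $\XX\cap\link(c)$ whose link in $\CC$ is $\CC(Q_j)$. Since $\sigma\cup\{c\}$ occurs in the cycle $\zeta$, so does $\sigma\cup\{a_j\}$ for some other curve $a_j$ in $Q_j$. The curves $a_j$ and $c$ fill $Q_j$, so the $a_j$ are distinct. They are therefore all the vertices of $K$ which cross $c$.

For $3\leq j\leq n-2$, let $R_j$ be the five-holed sphere with holes $1$, $2$, $x[3,j]$, $j+1$ and $x[j+2,n]$. Choose a simplex of $\XX\cap\link(c)$ whose link in $\CC$ is $\CC(R_j)$. Its link in $\zeta$ is a non-zero $1$-cycle in $\CC(R_j)$. The only vertices of $K$ in $\CC(R_j)$ are
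\[
c,\quad x[3,j+1],\quad a_{j+1},\quad a_j,\quad x[j+1,n].
\]
These must form a pentagon. As the neighbors of $c$ are $x[3,j+1]$ and $x[j+1,n]$, the curves $a_j$ and $a_{j+1}$ miss each other. By the case $n=5$, the curve $a_3$ meets $c$ exactly twice.

A power of the half twist about $c$ now takes $a_3$ to $x[2,3]$, while fixing $c$ and its link. If $a_j=x[2,j]$, then $a_{j+1}$ is the unique curve of $R_j$ which misses both $x[2,j]$ and $x[3,j+1]$, namely $x[2,j+1]$. So $K$ has the same vertices as $\XX$. Since $\XX$ is a full subcomplex and a $\tau$-sphere, and $K$ contains a non-zero $\tau$-cycle, we conclude that $K=\XX$.
\end{proof}

\section{Essential maps of the generating sphere}
\label{sec:sphere}

\subsection{Cyclic chains on a closed surface}

\begin{proposition}
\label{prop:chain}
Let $g\geq2$, and let $a_i$, for $i$ modulo $2g+2$, be curves on $\Sigma_g^0$. Suppose that $a_i$ misses $a_j$ whenever $j\neq i\pm1$, and that any $2g$ consecutive $a_i$ form a frame. Then $a_i$ and $a_{i+1}$ intersect exactly once for every $i$.
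\end{proposition}
\begin{proof}
The union of a frame is connected, so $a_i$ crosses $a_{i+1}$. Let $F_j$ be the subsurface filled by $a_1,\dots,a_j$. We claim that
\begin{equation}
\label{eq:chi}
\chi(F_{j+1})<\chi(F_j)\qquad\text{for }2\leq j\leq2g-2.
\end{equation}
If not, then $F_{j+1}$ is the union of $F_j$ with some annuli. The curve $a_{j+2}$ can be isotoped off $F_j$, but not off $F_{j+1}$ because it crosses $a_{j+1}$. It must then be parallel to a boundary curve of $F_j$. Every curve missing $a_1,\dots,a_j$ therefore misses $a_{j+2}$, and the frame $\{a_1,\dots,a_{2g}\}$ still fills after $a_{j+2}$ is deleted. This contradicts Lemma~\ref{lem:nerve}.

From (\ref{eq:chi}) we get
\[
2-2g\leq\chi(F_{2g-1})\leq\chi(F_2)-(2g-3)\leq 2-2g .
\]
Hence $\chi(F_2)=-1$ and $\chi(F_3)=-2$. Both subsurfaces have boundary, so $F_2$ is a one-holed torus and $F_3$ is a two-holed torus. Shifting the indices shows that $a_2$ and $a_3$ also fill a one-holed torus.

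Cap off $F_3$ to obtain a torus $T$ with two marked points. The distinct, disjoint, nonseparating curves $a_1$ and $a_3$ cut $T$ into two annuli, each containing one marked point. In a one-holed torus the geometric intersection number is the absolute value of the algebraic one. So $a_2$ meets $a_1$ and $a_3$ in the same number $k$ of points, and crosses each of them always in the same direction. The annulus $T-a_2$ is thus cut into a cycle of $2k$ rectangles, separated alternately by arcs of $a_1$ and arcs of $a_3$.

The two marked points lie in different rectangles. Since $a_1$ and $a_2$ fill only a one-holed torus, the marked points lie in the same component of $T-(a_1\cup a_2)$. Their rectangles are therefore adjacent across an arc of $a_3$. For the same reason they are adjacent across an arc of $a_1$. This forces $2k=2$. The other pairs are handled by shifting the indices.
\end{proof}

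\subsection{The proof of Theorem~\ref{thm:sphere}}

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
(i) If $f$ is essential, then $f(X)$ has at least $\nu(\tau)$ vertices by Theorem~\ref{thm:count}. So $f$ is injective, and Known Result~\ref{fact:al} applies. The converse follows from Known Result~\ref{fact:bbm}.

(ii) For each simplex $\sigma$ of $X$, the set $\sigma\cup\iota(\sigma)$ is a simplex of $\CC$. A map of the stated form is therefore homotopic to $h|_X$, and is essential.

Conversely, let $f$ be essential and put $a_i=f(z_i)$. A pants decomposition of $\Sigma_0^{2g+2}$ contains at least two $2$-curves. So every facet of $X$ contains two of the $z_i$, and their indices are not consecutive. It follows that $X$ is covered by the stars of any $2g$ consecutive $z_i$, and that $f(X)$ is covered by the stars of the corresponding $a_i$. By Lemma~\ref{lem:nerve} these $a_i$ form a frame.

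Proposition~\ref{prop:chain} now shows that $a_1,\dots,a_{2g}$ is a chain. All chains of length $2g$ are equivalent under $\MCG(\Sigma_g^0)$ \cite[$\S$1.3]{FM}, so we may assume that $a_i=z_i$ for $1\leq i\leq2g$. The only curve missing $z_1,\dots,z_{2g-1}$ is $z_{2g+1}$, so $a_{2g+1}=z_{2g+1}$. Similarly $a_{2g+2}=z_{2g+2}$.

Finally, let $x$ be any vertex of $X$, lying over $\bar x$. Represent $z_i$ by the preimage of the arc of the circle from $i$ to $i+1$. All but two of these arcs are disjoint from $\bar x$, and the complement of those $2g$ arcs is an annulus with core $\bar x$. The curve $f(x)$ misses the corresponding $z_i$, so it lies in the preimage of this annulus. Hence $f(x)$ is $x$ or $\iota(x)$.
\end{proof}

\section{Self-maps of the curve complex}
\label{sec:main}

Until $\S$\ref{sec:exceptional}, the surface $\Sigma$ and the map $f$ are as in Theorem~\ref{thm:main}. The hypothesis is unchanged when $f$ is composed with a homeomorphism on either side. A statement proved for one configuration of curves therefore holds for all its translates. Homology enters through the next lemma. The arguments after it use pants decompositions and pentagons, in the manner of \cite{Luo,BM,Shackleton}.

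\begin{lemma}
\label{lem:dual}
Let $g\geq1$.
\begin{enumerate}
\item[(i)] The map $f$ is injective on $A_g^n$, and $f(A_g^n)$ fills.
\item[(ii)] If $y$ and $e$ intersect once, then $f(y)$ crosses $f(e)$.
\item[(iii)] If in addition $x$ misses $e$, then $f(x)\neq f(y)$. In particular $f$ collapses no edge joining a separating curve to a nonseparating one.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from Lemma~\ref{lem:push} and Proposition~\ref{prop:frame}. For (ii) we may take $(y,e)=(y_1,z_2)$. The curve $f(y_1)$ crosses some member of the filling set $f(A_g^n)$, and $y_1$ misses every member of $A_g^n$ except $z_2$. Part (iii) holds because $f(x)$ misses $f(e)$.
\end{proof}

\subsection{Surfaces of genus at least two}

In this subsection $g\geq2$. Call a pants decomposition {\em admissible} if its curves are nonseparating, and any two of them whose union separates cobound an annulus with fewer than $n$ marked points. Any two curves of an admissible decomposition form a translate of $\{y_1,z_3\}$ or of some $\{y_1,y_k\}$. So $f$ is injective on admissible decompositions.

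\begin{lemma}
\label{lem:nonsepedge}
The map $f$ collapses no edge $\{a,b\}$ joining two nonseparating curves.
\end{lemma}
\begin{proof}
We may assume that $\{a,b\}$ is not a translate of a subset of $A_g^n$. We will find a simplex $\mu$ with $\xi-2$ vertices and curves $a',b'$ such that
\begin{equation}
\label{eq:three}
\mu\cup\{a,b'\},\qquad\mu\cup\{a',b'\},\qquad\mu\cup\{a',b\}
\end{equation}
are admissible pants decompositions. If $f(a)=f(b)$, then $f(\mu)\cup\{f(a),f(a'),f(b')\}$ is a simplex with $\xi+1$ vertices, which is impossible. There are two cases.

{\em Case 1: $a\cup b$ separates, and both sides have positive genus.} First let $n=0$. Cut $\Sigma$ along curves $w_0,\dots,w_g$ into two $(g+1)$-holed spheres $P^+$ and $P^-$. A curve in $P^+$ or $P^-$ is nonseparating and induces a partition of $\{0,\dots,g\}$ into two parts. Two disjoint such curves separate $\Sigma$ exactly when they are homologous modulo $2$, that is, when their partitions agree.

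We may assume that $a\subset P^+$ and $b\subset P^-$ both enclose $\{0,\dots,r\}$, where $1\leq r\leq g-2$. Let $\mu$ consist of the $w_i$ together with disjoint curves, missing $a$ and $b$, which enclose
\[
\begin{array}{lll}
\{0,\dots,j\}\ \ (0<j<r), & \{r+1,\dots,j\}\ \ (r+1<j<g) & \text{in }P^+,\\[2pt]
\{j,\dots,r\}\ \ (0<j<r), & \{j,\dots,g\}\ \ (r+1<j<g) & \text{in }P^-.
\end{array}
\]
Then $\mu\cup\{a,b\}$ is a pants decomposition in which only $a$ and $b$ share a partition. The curves in the four-holed sphere of $\Sigma-\mu$ containing $a$ induce two further partitions. Neither is nested with the partition of $a$, so neither occurs in $\mu$. The same is true for $b$. Choose $a'$ and $b'$ in these two four-holed spheres so that their partitions are new and different from each other. Then the decompositions (\ref{eq:three}) are admissible.

If $n\geq2$, replace some of the $w_i$ by parallel copies with one marked point between consecutive copies, so that each side of $a\cup b$ receives the required number of marked points. Each side contains at least two of the $w_i$, so we can arrange that no $w_i$ receives all $n$ points. The decompositions remain admissible.

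{\em Case 2: $a$ and $b$ cobound an annulus containing all $n\geq2$ marked points.} Take an admissible decomposition of $\Sigma_g^0$. For $g=2$ this is a triple of nonseparating curves, and for $g\geq3$ one was built in Case~1. Replace one of its curves by $n+1$ parallel copies separated by the marked points. Let $a$ and $b$ be the outermost copies, and let $\mu$ consist of all the other curves.

Because $n\geq2$, the curves $a$ and $b$ lie in different four-holed spheres of $\Sigma-\mu$. The holes of the first are a marked point, a copy of $a$, and two other curves. Let $a'$ enclose the marked point and one of these two curves, say $u$. Choose $b'$ in the same way, using a curve $v\neq u$. In the decompositions (\ref{eq:three}), two curves which separate $\Sigma$ are then parallel across at most $n-1$ marked points, as required.
\end{proof}

\begin{lemma}
\label{lem:nonsep}
If $c$ is nonseparating, so is $f(c)$.
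\end{lemma}
\begin{proof}
Suppose that $f(c)$ separates. The surface $\Sigma-c$ has positive genus, so it has a pants decomposition $Q$ by curves which do not separate it. For any two members of $Q$, some curve in $\Sigma-c$ meets both exactly once. By Lemmas~\ref{lem:dual} and \ref{lem:nonsepedge}, the set $f(Q)$ consists of $\xi-1$ curves, different from $f(c)$ and all on the same side of it. So $f(c)$ is a $2$-curve, and $n\geq2$.

Take an admissible decomposition of $\Sigma_g^0$ containing $c$, and insert the marked points between parallel copies of curves other than $c$. If $g=2$, use both of the other curves. In the resulting decomposition $P$ of $\Sigma$, all curves are nonseparating and no two pairs of pants share two curves. Thus four other curves of $P$ lie on a pair of pants with $c$. By Lemma~\ref{lem:nonsepedge}, $f(P)$ is a pants decomposition, and at most two of its other curves lie on a pair of pants with the $2$-curve $f(c)$. So for one of the four curves, say $m$, the link $\Lambda$ of $f(P-\{c,m\})$ is bipartite.

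The curves $c$ and $m$ lie in a five-holed sphere $R$ complementary to $P-\{c,m\}$, at most one of whose holes is a marked point. Partition the holes of $R$ into blocks according to how they are connected outside $R$. Only a marked point can be a block by itself. A curve of $R$ enclosing two holes therefore separates $\Sigma$ only if these two holes form a block. Choose a cyclic order of the holes in which no block of size two is a consecutive pair. The corresponding pentagon consists of nonseparating curves. By Lemma~\ref{lem:nonsepedge} it maps to a closed path of length $5$ in $\Lambda$, which is a contradiction.
\end{proof}

\begin{proposition}
\label{prop:highgenus}
If $g\geq2$, then $f$ is induced by a homeomorphism.
\end{proposition}
\begin{proof}
By the last two lemmas and Known Result~\ref{fact:irmak}(ii), we may assume that $f$ fixes every nonseparating curve. A $2$-curve $s$ is the only curve missing all the nonseparating curves which miss $s$, so $f$ fixes the $2$-curves. Now let $s$ be any other separating curve. Each side of $s$ is filled by nonseparating curves or by $2$-curves. The curve $f(s)$ misses all of these, and hence $f(s)=s$.
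\end{proof}

\subsection{Surfaces of genus one}

\begin{proposition}
\label{prop:genusone}
If $g=1$ and $n\geq3$, then $f$ collapses no edge.
\end{proposition}
\begin{proof}
Draw $y_1,\dots,y_n=y_0$ as vertical circles on a flat torus and $e=z_2$ as a horizontal circle. Put the marked points on a second horizontal circle, with $p_i$ between $y_{i-1}$ and $y_i$. For $1\leq i<j\leq n$, let $d[i,j]$ be the boundary of a thin disk around the horizontal segment through $p_i,\dots,p_j$. This curve crosses $y_i,\dots,y_{j-1}$ and misses the rest of $A_1^n$.

Any two disjoint nonseparating curves form a translate of some $\{y_1,y_k\}$. So by Lemma~\ref{lem:dual}, no edge with a nonseparating endpoint is collapsed. By part (iii) of that lemma we also have
\begin{equation}
\label{eq:dy}
f(d[i,j])\neq f(y_l)\qquad\text{for all }i,j,l.
\end{equation}
We prove the following statements by induction on $k$, for $2\leq k\leq n$:
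\begin{enumerate}
\item[$(a_k)$] $f(d[1,k])$ crosses $f(y_1)$;
\item[$(b_k)$] if $k\geq3$, then $f(d[1,k-1])$ crosses $f(d[2,k])$.
\end{enumerate}
An edge joining a $k$-curve to an $l$-curve with $l\leq k$ has a translate which joins $d[1,k]$ to a curve missing $y_1$. So $(a_k)$ implies that no such edge is collapsed, and the proposition will follow.

Statement $(a_2)$ holds because $f(A_1^n)$ fills. Let $k\geq3$, and put
\[
\mu=\{y_k,\dots,y_n\}\cup\{d[2,j]:3\leq j\leq k-1\}.
\]
These $\xi-2$ curves have a complementary five-holed sphere $R$, whose holes are $y_0$, $y_k$, $p_1$, $p_k$ and $o=d[2,k-1]$. When $k=3$ we read $o$ as $p_2$. Call a curve {\em small} if it is nonseparating or is an $l$-curve with $l<k$. By induction no edge between small curves is collapsed. In particular $f$ is injective on $\mu$, and it sends the small curves of $R$ into $\Lambda=\link(f(\mu))$.

The cyclic order $(y_0,p_1,y_k,o,p_k)$ gives a pentagon of small curves in $R$. Hence $\Lambda$ is not bipartite, and so it has no cycle of length less than $5$. By (\ref{eq:dy}), the path
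\[
d[1,k-1],\quad y_{k-1},\quad y_1,\quad d[2,k]
\]
maps to a path of length $3$ in $\Lambda$ without backtracking. Its endpoints are neither equal nor adjacent, which proves $(b_k)$.

The curve $f(d[1,k])$ misses $f(\mu)$, and we claim that it does not belong to $f(\mu)$. It differs from each $f(y_l)$ by (\ref{eq:dy}). For $3\leq j<k$ it misses $f(d[1,j-1])$, and so differs from $f(d[2,j])$ by $(b_j)$. Thus $f(d[1,k])$ is a vertex of $\Lambda$, adjacent to both endpoints of our path. The resulting closed path of length $5$ must be a pentagon without diagonals. This proves $(a_k)$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $g=0$. The restriction of $f$ to each translate of $\XX$ is essential, and hence is injective by Theorem~\ref{thm:sphere}(i). Every edge of $\CC$ lies in such a translate, so Known Result~\ref{fact:irmak}(i) applies. This also settles the case of $\Sigma_1^2$, since $\CC(\Sigma_1^2)\cong\CC(\Sigma_0^5)$. For $g=1$ and $n\geq3$ we use Proposition~\ref{prop:genusone} and Known Result~\ref{fact:irmak}(i). The case $g\geq2$ is Proposition~\ref{prop:highgenus}.
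\end{proof}

\subsection{The exceptional surfaces}
\label{sec:exceptional}

When $\xi=1$ the curve complex is an infinite discrete set, and Theorem~\ref{thm:main} plainly fails. The remaining surfaces are the $\Sigma_g^1$ with $g\geq2$. Choose a hyperbolic metric on the closed surface in which the marked point lies on no simple closed geodesic. Taking geodesic representatives gives a simplicial section $s$ of $\Psi$; compare \cite{RS}. Then $s\circ\Psi$ is a simplicial homotopy equivalence which is not injective. Rigidity returns once the marked point is forgotten.

\begin{proposition}
Let $g\geq2$. A simplicial self-map $f$ of $\CC(\Sigma_g^1)$ is injective on $\St(\Sigma_g^1)$ if and only if $\Psi\circ f=h\circ\Psi$ for some homeomorphism $h$ of $\Sigma_g^0$.
\end{proposition}
\begin{proof}
The condition is sufficient because $\Psi$ is a homotopy equivalence. Suppose that $f_*$ is injective. For each section $s$ as above, $h_s=\Psi fs$ is induced by a homeomorphism, by Theorem~\ref{thm:main}. Every curve of $\Sigma_g^1$ lies in the image of some $s$, since we may choose the metric so that it is geodesic. It remains to show that $h_s$ does not depend on $s$. As $(h_s)_*=\Psi_*f_*\Psi_*^{-1}$, it suffices to show that an automorphism $\varphi$ of $\CC(\Sigma_g^0)$ acting trivially on $\St(\Sigma_g^0)$ is the identity. For mapping classes this appears in \cite{Irmer}; here is a direct argument.

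Let $c$ be nonseparating. By Proposition~\ref{prop:frame} there is a cycle $\zeta$ with $\partial_c[\zeta]\neq0$. Suppose that $\varphi(c)\neq c$, and choose a curve which misses $c$ and crosses $\varphi(c)$. After applying a high power of the Dehn twist about this curve, we may assume that $\varphi(c)$ does not occur in $\zeta$. Then $\partial_{\varphi(c)}[\zeta]=0$, whereas $\partial_{\varphi(c)}\varphi_*[\zeta]\neq0$. This is a contradiction. So $\varphi$ fixes the nonseparating curves, and hence all curves.
\end{proof}

\begin{example}
A simplicial self-map can be non-zero on homology without being an automorphism. Let $x_0,\dots,x_4$ be a pentagon in $\CC(\Sigma_0^5)$, and let $\delta(v)$ be the distance from $v$ to $x_0$ after the edge $\{x_4,x_0\}$ has been removed. There are no cycles of length less than $5$, so $\delta(x_i)=i$. The rule $v\mapsto x_{\min(\delta(v),4)}$ is then a simplicial retraction of $\CC(\Sigma_0^5)$ onto the pentagon.
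\end{example}

\end{document}
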